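# A short proof of the stochastic maximum principle with general delay measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guatteri and Masiero proved a stochastic maximum principle in which the dynamics and both costs depend on the past through arbitrary finite measures. We give a short, self-contained proof, including existence and uniqueness for the state equation and for the anticipated backward adjoint equation. One forward contraction estimate solves both equations. Testing the adjoint equation against the actual increment of the state then gives the optimality condition. The proof uses no variational equation, no backward a priori estimate, no Itô formula and no approximation of measures.

## 1. Previous results and what is new

Hu and Peng [HP] proved a maximum principle for path-dependent systems without control delay. Peng and Yang [PY] introduced anticipated backward stochastic differential equations. These serve as adjoint equations for pointwise and moving-average delays in [CW, ØSZ]. A measure-driven term, which arises when the terminal cost depends on the past, was introduced in [GMO].

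The result reproved here is the main theorem of Guatteri and Masiero [GM, Theorem 3.2]. They solve the adjoint equation by a Girsanov transformation and a backward fixed point argument. They then expand the state to first order, smooth the terminal measure, apply Itô's formula, and pass to the limit.

More general theorems are now known in infinite dimensions, due to Liu, Song and Wang [LSW], Cheng [C], and Liu and Wang [LW]. The papers [LSW, LW] use an Itô formula that allows a finite-variation term with jumps, which makes smoothing unnecessary in the duality step. They prove separate estimates and existence theorems for the forward and backward equations.

The shortest proof I can assemble from these works discards both the smoothing and everything specific to infinite dimensions. It has the four parts in the left column below.

| Known route | This paper |
|---|---|
| Estimate and solve the state equation | One contraction estimate |
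| Estimate and solve the anticipated backward equation | The same estimate and Riesz's theorem |
| Solve the variational equation and prove that the difference quotients of the state converge to its solution | Not needed |
| Obtain duality from Itô's formula with jumps | Duality is the identity that constructs the adjoint |

**What is new** is this proof, not the theorem. The proof also needs no continuity of the derivatives. Such continuity is not assumed in [GM, Hypothesis 3.1], although the proof there passes to the limit inside the derivatives.

The ingredients have precedents.

- Defining adjoint processes by Riesz's theorem goes back at least to Bensoussan [B], and underlies the transposition method of Lü and Zhang [LZ].
- For equations without delay, Backhoff and Silva [BS] use drift and diffusion as Hilbert space coordinates and identify adjoint states with Lagrange multipliers. Our Lemma extends their Proposition 3.1 to measures.
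- Exact formulas for the cost increment are classical, both in Rozonoer's deterministic theory [R] and in sufficiency proofs [YZ, Chapter 3].
- The exponentially weighted norm is Bielecki's.

From stochastic calculus we use only the basic properties of the Itô integral, including its isometry, and the martingale representation theorem. The latter says that, in an augmented Brownian filtration, every square-integrable $\mathcal F_T$-measurable $\zeta$ equals $\mathbb E\zeta+\int_0^Tq\,dW$ for some square-integrable progressive $q$.

## 2. The theorem

Fix $T,d>0$. Let $W$ be an $m$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)$, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Conditional expectations of processes are taken in progressive versions.

We write $L^2$ for the Hilbert space of square-integrable progressive processes on $[0,T]$, with values in a Euclidean space determined by the context. Its norm is $\|\cdot\|$ and its inner product is
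$$\langle a,b\rangle=\mathbb E\int_0^T a\cdot b\,dt .$$
Matrices carry the entrywise dot product, and "a.e." refers to $dt\otimes d\mathbb P$.

### Delays

Let $\alpha$ be a matrix of finite signed Borel measures on $[-d,0]$, with total variation norm $|\alpha|$. For $t\in[0,T]$ put
$$
D_\alpha y(t)=\int_{[-d,0]}\alpha(d\theta)\,y(t+\theta),\qquad
D_\alpha^*\varphi(t)=\mathbb E_t\int_{[-d,0]}\alpha(d\theta)^{\top}\varphi(t-\theta),
$$
where $\varphi$ is extended by zero after $T$.

Minkowski's inequality gives $\|D_\alpha y\|^2\le|\alpha|^2\,\mathbb E\int_{-d}^T|y|^2dt$ and $\|D_\alpha^*\varphi\|\le|\alpha|\,\|\varphi\|$. Thus both operators are well defined on a.e. equivalence classes. By Fubini's theorem and the substitution $s=t+\theta$,
$$
\langle \varphi,D_\alpha y\rangle=\langle D_\alpha^*\varphi,y\rangle
\qquad\text{if } \varphi,y\in L^2 \text{ and } y=0\text{ on }[-d,0). \tag{1}
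$$

### The control problem

Fix three such matrices of measures $\alpha,\beta,\mu$ and a convex set $U\subset\mathbb R^k$. Fix also deterministic histories on $[-d,0]$: a bounded Borel $\mathbb R^n$-valued function $x_0$ and a square-integrable $\mathbb R^k$-valued function $\eta$.

A control is *admissible* if it is a $U$-valued element of $L^2$. It is extended by $\eta$ to negative times. Write
$$X=D_\alpha x,\qquad V=D_\beta u,\qquad Z=(X,V),\qquad Y=D_\mu x(T).$$
The state equation and the cost are
$$
dx(t)=f(t,Z(t))\,dt+g(t,Z(t))\,dW(t),\qquad x=x_0\text{ on }[-d,0], \tag{2}
$$
$$
J(u)=\mathbb E\int_0^T l(t,Z(t))\,dt+\mathbb E\,h(Y).
$$
Solutions of (2) are required to be continuous on $[0,T]$ and to lie in $L^2$. Put $F=(f,g)$, with values in $\mathbb R^n\times\mathbb R^{n\times m}$.

**Assumptions.**

1. $F$ and $l$ are measurable for the product of the progressive and Borel $\sigma$-fields, and $h$ is $\mathcal F_T\otimes\text{Borel}$ measurable. Moreover $F(\cdot,0)\in L^2$, and $l(\cdot,0)$ and $h(0)$ are integrable.
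2. $F(t,\cdot)$, $l(t,\cdot)$ and $h$ are differentiable, and for a constant $\kappa$,
$$|\nabla F(t,Z)|\le\kappa,\qquad|\nabla l(t,Z)|\le\kappa(1+|Z|),\qquad|\nabla h(Y)|\le\kappa(1+|Y|).$$

### The adjoint equation

Fix an admissible control $\bar u$, and mark the associated processes with bars. For $\lambda=(p,q)\in L^2$ define the Hamiltonian
$$H(t,Z)=l(t,Z)+\lambda(t)\cdot F(t,Z).$$
The partial derivatives $H_X,H_V,l_X,F_X$ are always evaluated at $(t,\bar Z(t))$. In particular, $H_X=l_X+F_X^\top\lambda$ and $H_V$ belong to $L^2$.

Let $\xi$ be the continuous martingale $\xi(s)=\mathbb E_s\nabla h(\bar Y)$. Define $\nu(B)=\mu(\{\theta:T+\theta\in B\})$ for Borel sets $B\subset[0,T]$. The adjoint equation is
$$
p(t)=\int_t^T D_\alpha^*H_X(s)\,ds+\int_{[t,T]}\nu(ds)^\top\xi(s)-\int_t^Tq\,dW\qquad\text{a.e.} \tag{3}
$$

**Theorem.** *Under these assumptions:*

**(a)** *For every admissible control, (2) has a unique solution and the cost is finite.*

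**(b)** *For every admissible $\bar u$, (3) has a unique solution $(p,q)\in L^2$. The process $p$ has a version for which, almost surely, (3) holds for all $t$.*

**(c)** *If $\bar u$ minimizes $J$, then a.e.*
$$
D_\beta^*H_V(t)\cdot\big(w-\bar u(t)\big)\ge0\qquad\text{for all }w\in U. \tag{4}
$$

### The form used in [GM]

In [GM] the coefficients $\bar f,\bar g,\bar l$ see the state through scalar measures $\mu_1,\mu_2,\mu_5$, and the control through $\mu_3,\mu_4,\mu_6$, respectively. Let $\alpha$ be the block column with blocks $\mu_i\,\mathrm{Id}_n$, $i=1,2,5$. Let $\beta$ be the block column with blocks $\mu_i\,\mathrm{Id}_k$, $i=3,4,6$. Let $f,g,l$ depend only on the first, second and third blocks, respectively. Then
$$
D_\alpha^*H_X(t)=\mathbb E_t\Big[\int(\bar f_x^\top p)(t-\theta)\,\mu_1(d\theta)+\int(\bar g_x^\top q)(t-\theta)\,\mu_2(d\theta)+\int\bar l_x(t-\theta)\,\mu_5(d\theta)\Big],
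$$
$$
D_\beta^*H_V(t)=\mathbb E_t\Big[\int(\bar f_u^\top p)(t-\theta)\,\mu_3(d\theta)+\int(\bar g_u^\top q)(t-\theta)\,\mu_4(d\theta)+\int\bar l_u(t-\theta)\,\mu_6(d\theta)\Big].
$$
So (3) and (4) are the adjoint equation and the conclusion of [GM, Theorem 3.2], after a necessary sign correction explained in Section 4. The vector-valued measures of [GM, Remark 2] are covered too.

## 3. Proof

### Step 1. The contraction estimate

We take the drift and diffusion of the state as the unknown. For $z=(a,b)\in L^2$ put
$$Iz(t)=\int_0^ta\,ds+\int_0^tb\,dW\quad(t\ge0),\qquad Iz(t)=0\quad(t<0).$$
Cauchy–Schwarz and the Itô isometry give $\mathbb E|Iz(r)|^2\le(T+1)\,\mathbb E\int_0^t|z|^2ds$ whenever $r\le t$ and $t\in[0,T]$. By Minkowski's inequality,
$$
\mathbb E|D_\alpha Iz(t)|^2\le(T+1)|\alpha|^2\,\mathbb E\int_0^t|z|^2ds\qquad\text{for every }t\in[0,T], \tag{5}
$$
and likewise with $\mu$ in place of $\alpha$.

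Choose $\gamma>4\kappa^2(T+1)|\alpha|^2$, and introduce the equivalent norm $\|z\|_\gamma^2=\mathbb E\int_0^Te^{-\gamma t}|z|^2dt$. Multiply (5) by $e^{-\gamma t}$ and integrate, using $\int_s^Te^{-\gamma t}dt\le e^{-\gamma s}/\gamma$. This gives
$$
\kappa\,\|D_\alpha Iz\|_\gamma\le\tfrac12\|z\|_\gamma. \tag{6}
$$

Extend $x_0$ by the constant $x_0(0)$ to positive times. Then $x$ solves (2) exactly when $x=x_0+Iz$ for some $z\in L^2$ satisfying
$$z=F(\cdot,\,D_\alpha x_0+D_\alpha Iz,\,D_\beta u).$$
Since $F$ is $\kappa$-Lipschitz, (6) shows that the right side is a contraction of $L^2$. Hence (2) has a unique solution. The cost is finite because $l$ and $h$ grow at most quadratically. This proves (a).

Write $\Delta$ for the difference between quantities associated with $u$ and with $\bar u$. Subtracting the two fixed point equations gives $\|\Delta z\|_\gamma\le\frac12\|\Delta z\|_\gamma+\kappa|\beta|\,\|\Delta u\|$. Together with (5), this yields a constant $C$ such that
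$$
\|\Delta Z\|+(\mathbb E|\Delta Y|^2)^{1/2}\le C\|\Delta u\|. \tag{7}
$$

### Step 2. The adjoint of integration

**Lemma.** *Let $\varphi\in L^2$, and let $A$ be the random $\mathbb R^n$-valued measure $A(ds)=\varphi(s)\,ds+\nu(ds)^\top\xi(s)$ on $[0,T]$. Exactly one pair $(p,q)\in L^2$ satisfies*
$$p(t)=A([t,T])-\int_t^Tq\,dW\qquad\text{a.e.}$$
*For this pair and every $z\in L^2$,*
$$\langle(p,q),z\rangle=\mathbb E\int_{[0,T]}Iz(s)\cdot A(ds).$$

*Proof.* The total variation of $A$ has a finite second moment. Represent $A([0,T])=\mathbb EA([0,T])+\int_0^Tq\,dW$, and set
$$p(t)=\mathbb EA([0,T])+\int_0^tq\,dW-A([0,t)).$$
This process is adapted, left-continuous and in $L^2$, and it satisfies the equation for all $t$.

The difference of two solutions satisfies $p(t)=-\int_t^Tq\,dW$ a.e. Conditioning on $\mathcal F_t$ gives $p=0$, and the isometry then gives $q=0$. This proves uniqueness.

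Now let $z=(a,b)$ and $M(s)=\int_0^sb\,dW$. Since $\mathbb E_t\int_t^Tq\,dW=0$, Fubini's theorem gives
$$
\langle p,a\rangle=\mathbb E\int_0^Ta(t)\cdot A([t,T])\,dt=\mathbb E\int_{[0,T]}\Big(\int_0^sa\,dt\Big)\cdot A(ds).
$$
By the isometry,
$$
\langle q,b\rangle=\mathbb E\big[M(T)\cdot A([0,T])\big]=\mathbb E\int_{[0,T]}M(s)\cdot A(ds).
$$
The last equality holds because $ds$ and $\nu$ are deterministic, $\varphi(s)$ and $\xi(s)$ are $\mathcal F_s$-measurable, and $\mathbb E_sM(T)=M(s)$. Add the two identities. ∎

### Step 3. Solving the adjoint equation

Given $\lambda\in L^2$, apply the Lemma with $\varphi=D_\alpha^*H_X$, and call the resulting pair $\lambda'$. Equation (3) says precisely that $\lambda=\lambda'$.

Because $Iz$ is adapted, we may replace $\xi(s)$ by $\nabla h(\bar Y)$ in the Lemma's formula for $\langle\lambda',z\rangle$. Using (1) as well, we find that (3) is equivalent to
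$$
\langle\lambda,z\rangle=\langle H_X,D_\alpha Iz\rangle+\mathbb E\big[\nabla h(\bar Y)\cdot D_\mu Iz(T)\big]\qquad\text{for all }z\in L^2. \tag{8}
$$
Put $Kz=F_XD_\alpha Iz$. Since $H_X=l_X+F_X^\top\lambda$, equation (8) reads
$$
\langle\lambda,(1-K)z\rangle=c(z),\qquad c(z):=\langle l_X,D_\alpha Iz\rangle+\mathbb E\big[\nabla h(\bar Y)\cdot D_\mu Iz(T)\big].
$$
The linear functional $c$ does not involve $\lambda$, and it is bounded by (5). By (6), $\|Kz\|_\gamma\le\frac12\|z\|_\gamma$, so $1-K$ has a bounded inverse on $L^2$.

Therefore (8) has exactly one solution: the Riesz representative of $c\circ(1-K)^{-1}$. The Lemma's construction supplies the required version of $p$. This proves (b).

### Step 4. The exact increment of the cost

Let $u$ be admissible. Test (8) with $\Delta z=F(\cdot,Z)-F(\cdot,\bar Z)$. Since $I\Delta z=x-\bar x$, we get
$$\langle\lambda,\Delta z\rangle=\langle H_X,\Delta X\rangle+\mathbb E[\nabla h(\bar Y)\cdot\Delta Y].$$
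Substitute this and $l=H-\lambda\cdot F$ into $J(u)-J(\bar u)$. By (1), $\langle H_V,\Delta V\rangle=\langle D_\beta^*H_V,u-\bar u\rangle$. Hence
$$
J(u)-J(\bar u)=\langle D_\beta^*H_V,u-\bar u\rangle+\mathbb E\int_0^TR\,dt+\mathbb E\,r, \tag{9}
$$
where $R$ and $r$ are the Taylor remainders
$$
R=H(t,Z)-H(t,\bar Z)-\nabla H(t,\bar Z)\cdot\Delta Z,\qquad r=h(Y)-h(\bar Y)-\nabla h(\bar Y)\cdot\Delta Y.
$$

### Step 5. The optimality condition

Let $\bar u$ be optimal and $v$ admissible. Apply (9) to the admissible controls $u_j=\bar u+(v-\bar u)/j$, $j\ge1$.

By (7), $\|\Delta Z_j\|=O(1/j)$. Thus $S=(\sum_j|\Delta Z_j|^2)^{1/2}$ belongs to $L^2$, and in particular $\Delta Z_j\to0$ a.e.

Put $\varepsilon_j=|R_j|/|\Delta Z_j|$, with $0/0=0$. Differentiability of $H(t,\cdot)$ at $\bar Z(t)$ gives $\varepsilon_j\to0$ a.e. The mean value theorem gives
$$\varepsilon_j\le2\kappa\,(1+|\bar Z|+S+|\lambda|)\in L^2.$$
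By dominated convergence $\|\varepsilon_j\|\to0$, and so
$$\mathbb E\int_0^T|R_j|\,dt\le\|\varepsilon_j\|\,\|\Delta Z_j\|=o(1/j).$$
The same argument on $\Omega$, with $h$ and $Y$ in place of $H$ and $Z$, gives $\mathbb E|r_j|=o(1/j)$. Multiplying (9) by $j$ and letting $j\to\infty$, we obtain
$$\langle D_\beta^*H_V,v-\bar u\rangle\ge0.$$

Fix $w\in U$. Take $v=w$ on the progressive set where $D_\beta^*H_V\cdot(w-\bar u)<0$, and $v=\bar u$ elsewhere. The last inequality forces that set to be null. Apply this to a countable dense subset of $U$ and use continuity in $w$. This proves (4), and with it the theorem. ∎

**Remark.** If $H(t,\cdot)$ and $h$ are convex, then $R,r\ge0$. In that case (9) also gives the known sufficiency of (4).

## 4. The printed statement of [GM]

This section records how the statement in [GM] must be read, and shows that nothing has been lost.

**Tacit conventions.** Integrability of the coefficients at the origin is used implicitly in [GM] to make the state equation and the cost well defined. As in the proof there, derivatives are evaluated at the delayed averages, anticipated integrands vanish after $T$, and an atom of $\nu$ at $T$ is counted. Whether an atom at the lower endpoint $t$ is counted in (3) matters for only countably many $t$, so it does not change the solution in $L^2$.

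**The sign of the stochastic integral.** The adjoint equation is printed in [GM] with $+\int_t^Tq\,dW$. With the other signs as printed, this must be a minus. Take $n=m=k=1$, $U=\mathbb R$, all measures equal to $\delta_0$, $x_0=0$, and
$$
dx=(1+u)\,dW,\qquad J(u)=\mathbb E\Big[x(T)^2-\tfrac12\int_0^Tu^2dt\Big]=\mathbb E\int_0^T\big[\tfrac12(u+2)^2-1\big]dt.
$$
The optimal control is $\bar u=-2$, and $p=-2W$. The optimality condition is $q-\bar u=0$. Equation (3) gives $q=-2$, as required, whereas the printed sign gives $q=2$.

**The finite-difference variant.** The introduction and Remark 3 of [GM] also assert a variant in which derivatives in $u$ are replaced by finite differences. It is not part of their Theorem 3.2, and it is false in general. In the example above it would say that $\bar u=-2$ minimizes $w\mapsto q(1+w)-w^2/2$. This fails, even locally, for both $q=-2$ and $q=2$.

**Differentiability is joint differentiability.** Bounded partial derivatives in $x$ and $u$ separately would not suffice. Take $d=T$, $U=\mathbb R$, zero histories, $dx=u\,dt$ and $h=0$. Let $\mu_5=\delta_0$, let $\mu_6$ be Lebesgue measure, and put
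$$\bar l(a,b)=a\,\frac{a^2-b^2}{a^2+b^2},\qquad\bar l(0,0)=0.$$
Both partial derivatives exist everywhere and are bounded. Along any trajectory both arguments of $\bar l$ equal $x(t)$, so $J\equiv0$ and $\bar u=0$ is optimal. But $\bar l_x(0,0)=1$ and $\bar l_u(0,0)=0$. Thus $p(t)=T-t$, while (4) would require $p=0$.
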